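\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\title[KMS states]{KMS states on C*-algebras associated to exact toral endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For endomorphisms of tori we remove positive expansiveness from the
existence theorem of Kumjian and Renault: we find all the KMS inverse
temperatures for every exact endomorphism $T$ and every continuous
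potential $\varphi$. Every strictly positive $\varphi$ has a single
inverse temperature if and only if $T$ is expanding or totally
irreducible. This inverse temperature solves
$P(T,-\beta\varphi)=\chi$, where $\chi$ is the rate of volume
contraction in the stable subspace. The KMS state is then unique for
generic positive $\varphi$, and for smooth $\varphi$ near a positive
constant.
\end{abstract}
\maketitle

\section{Introduction}

A local homeomorphism $T$ of a compact metric space $X$ and a function
$\varphi\in C(X;\R)$ determine a C*-algebra and a one-parameter group
$\alpha$ of its automorphisms. Kumjian and Renault
\cite[Theorem 3.5]{kr} proved that, if $T$ is exact and positively
expansive, then $\alpha$ has a KMS state at inverse temperature $\beta$
exactly when the pressure $P(T,-\beta\varphi)$ vanishes. For strictly
positive $\varphi$ there is one such $\beta$, and under the Bowen
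condition there is one KMS state. Here we ask what replaces this theorem
when $T$ is exact but not positively expansive. We work with the most
classical maps of this kind, the endomorphisms of $\T^d$ which have
eigenvalues inside the unit circle.

Neshveyev \cite{n} reduced the KMS problem on an \'etale groupoid to
quasi-invariant measures and traces on the isotropy. Thomsen \cite{th1}
bounded the inverse temperatures of a general local homeomorphism by
growth rates of preimage sets, and these bounds were shown to be sharp in
\cite{ahr}. He also found phase transitions for a continuous potential on
the full shift \cite{th2}. On the torus, Laca, Raeburn and Ramagge
\cite{lrr} treated $\varphi=1$ for any nonsingular integer matrix $A$:
the only inverse temperature is $\log|\det A|$, and they prove uniqueness
of the state when $A$ is expanding. The algebras themselves are studied
in \cite{at}. We know of no earlier determination of the inverse
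temperatures for general potentials when $A$ is not expanding.

Our results are collected in Theorem \ref{main}. Part (i) determines the
inverse temperatures for every exact endomorphism and every continuous
$\varphi$. When $T$ is totally irreducible, the equation of \cite{kr}
becomes
$$
P(T,-\beta\varphi)=\chi,\qquad \chi=\sum_{|\lambda|<1}\log\frac1{|\lambda|},
$$
the sum being over eigenvalues of $A$. If $\varphi$ is strictly positive,
its root is the only inverse temperature. Other potentials, even
trigonometric polynomials, may have a half-line of them. If $T$ is
neither expanding nor totally irreducible, some strictly positive
trigonometric polynomial has an interval of inverse temperatures. Our
results on uniqueness of the state are less complete. They cover generic
positive potentials and smooth ones near a positive constant, but we do
not prove uniqueness for all positive H\"older potentials (see Remark
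\ref{open}).

The Ruelle--Perron--Frobenius theorem is not available here, because
inverse branches of $T$ expand the stable direction. We use instead a
formula for the folding entropy of an arbitrary ergodic measure (Theorem
\ref{ent}). It belongs to the circle of results on overlapping
self-similar measures due to Hochman \cite{ho}, Shmerkin \cite{sh},
Jordan and Rapaport \cite{jr} and Rapaport \cite{ra}. For a
one-dimensional stable subspace it is an analogue of the theorem of
\cite{jr}. Those results do not cover our setting, so we give a proof.
It borrows the recurrence argument for stabilizers of leafwise measures
(see \cite{el}) and the use of Liouville's inequality in \cite{ra}. The
other ingredient is concentration of measure, which gives lower bounds
for the transfer operator at every point.

Section 2 contains preliminaries. The folding entropy is computed in
Section 3 and the growth rates of the transfer operator in Section 4.
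Section 5 contains the results on KMS states and some examples.

\section{Preliminaries}

Let $T$ be a surjective local homeomorphism of a compact metric space
$X$. For $\varphi\in C(X;\R)$ put $\varphi_n=\sum_{j<n}\varphi\circ T^j$.
The groupoid $G=\{(x,m-n,y):T^mx=T^ny\}$ carries the cocycle
$c_\varphi(x,m-n,y)=\varphi_m(x)-\varphi_n(y)$, and $\alpha$ acts on
$C^*(G)$ by $\alpha_t(f)=e^{itc_\varphi}f$. We call $\beta$ an
\emph{inverse temperature} of $\varphi$ if $\alpha$ has a KMS state at
$\beta$. The transfer operator is
$$
\LL_\varphi f(x)=\sum_{Ty=x}e^{\varphi(y)}f(y).
$$
We use two facts from \cite[\S3]{kr}, neither of which requires
expansiveness. First, $\beta$ is an inverse temperature if and only if
some probability measure satisfies $\LL_{-\beta\varphi}^*\mu=\mu$.
Second, if $\varphi$ is strictly positive, restriction to $C(X)$ is a
bijection from the KMS states at $\beta$ onto these measures.

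Put $V_n=\log\LL_\varphi^n1$. The sequence $\max V_n$ is subadditive and
$\min V_n$ is superadditive, so we may define
$$
P^+(\varphi)=\lim\frac1n\max V_n,\qquad P^-(\varphi)=\lim\frac1n\min V_n .
$$
These functionals are monotone and $1$-Lipschitz. Recall that $T$ is
\emph{exact} if each non-empty open set is mapped onto $X$ by some power
of $T$. If $T$ is also positively expansive, both functionals equal the
pressure \cite[Proposition 2.5]{kr}. The next statement then reduces to
\cite[Theorem 3.5(i)]{kr}.

\begin{prop}\label{eig}
Let $T$ be exact. Some probability measure satisfies
$\LL_\varphi^*\mu=\lambda\mu$ if and only if
$P^-(\varphi)\le\log\lambda\le P^+(\varphi)$.
\end{prop}
\begin{proof}
Necessity follows from $\lambda^n=\mu(e^{V_n})$. The set of such
$\lambda$ is closed, and it is non-empty by the Schauder--Tychonoff
theorem. After adding a constant to $\varphi$, it therefore suffices to
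find a fixed measure when $P^-<0<P^+$.

Given $k$, choose $n$ such that $U=\{V_n>\log k\}$ is non-empty, and $r$
with $T^rU=X$. For large $N>n$, take $x\in U$ such that $T^rx$ minimizes
$V_{N+r}$. Then $V_N(x)\le r\|\varphi\|+\min V_{N+r}\le0$. The measure
$\sigma=\sum_{j<N}\LL_\varphi^{*j}\delta_x$ has mass at least $k$, and
$\|\LL_\varphi^*\sigma-\sigma\|\le2$. Normalize and let $k\to\infty$.
\end{proof}

From now on $X=\T^d$, and $T$ is given by an integer matrix $A$ with
$D=|\det A|\ne0$. Write $B$ for the transpose of $A$. The criterion
below is essentially that of Krzy\.zewski \cite{kz}.

\begin{lem}\label{exact}
$T$ is exact if and only if the characteristic polynomial of $A$ has no
non-constant monic integer factor with constant term $\pm1$. In that case
$A$ has no eigenvalue of modulus one, and there is $c>0$ such that
$|k|\ge c\,2^{r/d}$ for all $r\ge0$ and all non-zero $k\in B^r\Z^d$.
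\end{lem}
\begin{proof}
By \cite[Proposition 2.1]{kr}, $T$ is exact if and only if
$\bigcup_n\ker T^n$ is dense, that is, $\bigcap_nB^n\Z^d=0$. If $p$ is a
factor as in the statement, $B$ is invertible on $\Z^d\cap\ker p(B)\ne0$,
so $T$ is not exact.

Suppose that there is no such factor, and let $k=B^rk'\neq0$. The vectors
$B^jk'$ generate a group $\Gamma$ with a basis $k',\dots,B^{e-1}k'$. Its
covolume in its span is at least $1$, and $|\det B|_\Gamma|\ge2$. Hence
$2^r\le|k|\,|Bk|\cdots|B^{e-1}k|\le C|k|^d$. This proves the estimate,
and with it exactness. Finally, an eigenvalue of modulus one is conjugate
to its inverse, so its minimal polynomial has constant term $\pm1$.
\end{proof}

We assume henceforth that $T$ is exact. Then $D\ge2$, and $\R^d$ splits
into stable and unstable subspaces $E^s\oplus E^u$. Let $\pi$ be the
projection onto $E^s$, and put $\chi=-\log|\det A|_{E^s}|$. Thus $T$ is
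expanding exactly when $\chi=0$. If $Y$ is an invariant subtorus, the maps
induced on $Y$ and $X/Y$ are exact, and $\chi=\chi(Y)+\chi(X/Y)$ in the
obvious notation. We call $T$ \emph{totally irreducible} if every power of
$A$ has irreducible characteristic polynomial.

\begin{ex}\label{two}
On $\T^2$ every exact endomorphism is expanding or totally irreducible,
since no power of a stable eigenvalue is an integer. The matrix
$\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ has eigenvalues
$2\pm\sqrt2$. It is exact and not expanding, with $D=2$ and
$\chi=-\log(2-\sqrt2)$.
\end{ex}

The topological entropy of $T$ is $\log D+\chi$, and Lebesgue measure
attains it. The natural extension of $T$ is a mixing Smale space. Hence
the entropy $h(\nu)$ is upper semicontinuous in the invariant measure
$\nu$, and a H\"older function has a unique equilibrium state
\cite[Chapter 7]{ru}.

We write $H$ for Shannon entropy and $I$ for mutual information. If $x$
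has law $\sigma$, Ruelle's \emph{folding entropy} \cite{ru2} is
$F(\sigma)=H(x\mid Tx)$. A \emph{$g$-function} is a continuous $g>0$ with
$\sum_{Ty=x}g(y)=1$. Approximating conditional probabilities by continuous
functions gives $F(\sigma)=\inf_g\sigma(-\log g)$, so $F$ is concave and
upper semicontinuous. For invariant $\nu$ the chain rule gives
$H(x\mid T^nx)=nF(\nu)$, and therefore
\begin{equation}\label{gibbs}
n\bigl(F(\nu)+\nu(\varphi)\bigr)\le\nu(V_n).
\end{equation}
Invariant sets are measurable with respect to $Tx$, so $F(\nu)$ is the
average of $F$ over the ergodic components of $\nu$.

A \emph{$g$-measure} is a probability measure fixed by $\LL_{\log g}^*$.
It is invariant, its conditional probabilities on the fibres of $T$ are
given by $g$, and almost all its ergodic components are $g$-measures. The
following variational principle is of a well-known type (cf.\ \cite{ls}).

\begin{prop}\label{plus}
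$P^+(\varphi)=\max\{F(\nu)+\nu(\varphi):\nu\text{ ergodic}\}$.
\end{prop}
\begin{proof}
One inequality is (\ref{gibbs}). For the other, let $x_n$ maximize $V_n$.
Let $\sigma_n$ be the probability measure on $T^{-n}x_n$ with weights
proportional to $e^{\varphi_n}$, and put
$\nu_n=\frac1n\sum_{j<n}T^j\sigma_n$. The chain rule and concavity give
$$
V_n(x_n)=\sum_{j<n}\bigl(F(T^j\sigma_n)+T^j\sigma_n(\varphi)\bigr)
\le n\bigl(F(\nu_n)+\nu_n(\varphi)\bigr).
$$
Pass to a limit point of $(\nu_n)$ and then to an ergodic component.
\end{proof}

\section{The folding entropy}

For ergodic $\nu$ put $\delta(\nu)=h(\nu)-F(\nu)$. It is known that
$\delta(\nu)\le\chi$, and that $\delta(\nu)$ is governed by stable
dimensions \cite{liu,shu}. We need its value.

Call $A$ \emph{neat} if the numbers $\lambda/|\lambda|$, with $\lambda$ an
eigenvalue, generate a torsion-free group. Some power of $A$ is neat.
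Replacing $T$ by $T^k$, and $\nu$ by an ergodic component for $T^k$,
multiplies $h$, $F$ and $\chi$ by $k$. So the next theorem computes
$\delta$ in all cases.

\begin{thm}\label{ent}
Let $\nu$ be ergodic. Then $0\le\delta(\nu)\le\chi$. If $A$ is neat, then
$$
\delta(\nu)=\inf_Y\bigl\{h(\nu_{X/Y})+\chi(Y)\bigr\},
$$
where $Y$ runs over the invariant subtori, including $0$ and $X$, and
$\nu_{X/Y}$ is the image of $\nu$ in $X/Y$.
\end{thm}

We first set up some notation. Let $(x_j)_{j\in\Z}$ be the stationary
process with law $\nu$ and $x_{j+1}=Tx_j$. Let $\tilde x_j\in[0,1)^d$ lift
$x_j$. The \emph{digits} $a_j=\tilde x_{j+1}-A\tilde x_j\in\Z^d$ take
finitely many values. By hyperbolicity, the digits $a_j$ with $j<0$
determine $\pi\tilde x_0$, and those with $j\ge0$ determine the unstable
component of $\tilde x_0$. So the digit process has entropy $h=h(\nu)$.

Rotations in $E^s$ are removed as follows. On $E^s$ write $A=A_eA_+$,
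where $A_e$ is the elliptic part of the multiplicative Jordan
decomposition and $A_+$ has positive eigenvalues. Choose a Euclidean norm
with $\|A_+\|<1$. The closure $K$ of the group generated by $A_e$ is
compact, abelian and commutes with $A_+$. It is connected if $A$ is neat.
Take an ergodic joining of $(x_j)$ with the rotation
$\kappa_{j+1}=A_e\kappa_j$ of $K$, and let $S$ be the shift on the joint
process.

Put $\cA_n=\sigma(\kappa_0,a_n,a_{n+1},\dots)$ and
$w_n=(a_0,\dots,a_{n-1})$. The rotation has zero entropy, so conditioning
on $\kappa_0$ does not change entropy rates. In particular
\begin{equation}\label{pinsker}
H(w_n\mid\cA_n)=nh,\qquad H(w_n\mid\kappa_0)=nh+o(n).
\end{equation}
The first identity also holds without $\kappa_0$. Hence $\kappa_0$ is
conditionally independent of the whole digit sequence given
$(a_j)_{j\ge1}$.

Let $V\subset E^s$ be an $A_+$-invariant subspace. Put $E=E^s/V$, let
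$\Lambda$ be the map induced by $A_+$ on $E$, and put
$$
y_j=\kappa_j^{-1}\pi\tilde x_j\bmod V,\qquad\text{so that}\qquad
y_{j+1}=\Lambda y_j+\kappa_{j+1}^{-1}\pi a_j\bmod V .
$$
We write $\chi(\cdot)$ for $-\log\det A_+$ on invariant subspaces and
their quotients. Let $[y]_m$ be the cell containing $y$ in the image
under $\Lambda^m$ of a fixed grid of unit cubes. A set of the form
$y+\Lambda^m(\text{bounded set})$ meets boundedly many cells of level $m$,
and $O(e^{L\chi(E)})$ cells of level $m+L$. Terms $O(1)$ below are
independent of $m$, $n$ and $L$. Finally put
$$
\omega_n=(y_n,\cA_n),\qquad F_V=H(a_0\mid\omega_1),\qquad\delta_V=h-F_V .
$$
For $V=0$ the datum $\omega_1$ is equivalent to $(x_1,\kappa_0)$. By the
conditional independence above, $F_0=F(\nu)$ and $\delta_0=\delta(\nu)$.

\begin{lem}\label{dim}
Both $H([y_0]_n\mid\cA_0)$ and $H([y_0]_n\mid\kappa_0)$ equal
$n\delta_V+o(n)$. Moreover
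$I(w_n;\omega_n\mid[y_n]_n,\kappa_0)=o(n)$.
\end{lem}
\begin{proof}
The chain rule gives $H(w_n\mid\omega_n)=nF_V$. For $j<n$, the data
$[y_n]_n$ and $\cA_{j+1}$ determine $y_{j+1}$ up to an error
$O(\|\Lambda\|^j)$. Approximate the conditional law of $a_0$ given
$\omega_1$ by a continuous positive function of
$(y_1,\kappa_0,a_1,a_2,\dots)$, and bound entropy by cross-entropy. This
gives $H(a_j\mid[y_n]_n,\cA_{j+1})\le F_V+o(1)$ as $j\to\infty$, uniformly
in $n$. Summing over $j$,
$$
H(w_n\mid[y_n]_n,\cA_n)=nF_V+o(n).
$$
Now $w_n$ and $\kappa_0$ determine $[y_n]_n$ up to boundedly many choices.
By (\ref{pinsker}) we obtain $H([y_n]_n\mid\cA_n)=n\delta_V+o(n)$, and
$$
I([y_n]_n;\cA_n\mid\kappa_0)\le I(w_n;\cA_n\mid\kappa_0)+O(1)=o(n).
$$
This proves the first assertion. It follows that
$H(w_n\mid[y_n]_n,\kappa_0)=nF_V+o(n)$, which gives the second.
\end{proof}

Counting cells, we deduce that $0\le\delta_V\le\chi(E^s/V)$, and that
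\begin{equation}\label{sub}
\delta_V\le\delta_{V'}+\chi(V'/V)\qquad\text{for }V\subset V'.
\end{equation}

\begin{lem}\label{tangent}
For each $V$, at least one of the following holds.
\begin{itemize}
\item[(i)] Equality holds in (\ref{sub}) for some $A_+$-invariant
$V'\supsetneq V$.
\item[(ii)] For every integer $C\geq1$, $H([y_0]_{Cn}\mid\omega_n)=o(n)$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $E\ne0$. Let $N$ be a standard Gaussian vector in $E$,
independent of the process, with density $\gamma$. Write $\tau_u$ for
translation of measures by $u$.

\emph{Step 1: a tangent measure.} The $\sigma$-algebras
$\cG_m=\sigma(\cA_m,y_m+\Lambda^mN)$ decrease. Let $\cG_\infty$ be their
intersection, and let $Q_m$ be the conditional law of $N$ given $\cG_m$.
Let $M_m$ be the image, under $y\mapsto\Lambda^{-m}(y_m-y)$, of the
conditional law of $y_m$ given $\cA_m$. Bayes' formula gives
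$Q_m\propto\gamma\cdot\tau_NM_m$.

By the reverse martingale theorem, $Q_m\to Q_\infty$ weakly almost surely.
By Fubini's theorem this holds for some fixed value of $N$. So suitable
multiples of $M_m$ converge vaguely to a non-zero Radon measure $M$. Up to
a scalar, $M$ is a function of $\omega_n$ for every $n$, and
$$
Q_\infty\propto\gamma\cdot\tau_NM,\qquad M\circ S\propto\Lambda_*M .
$$

The set $U=\{u:\tau_uM\propto M\}$ is a closed subgroup of $E$. On it
$\tau_uM=e^{\ell(u)}M$ for a continuous homomorphism $\ell$. We have
$U\circ S=\Lambda U$ and $\ell\circ S=\ell\circ\Lambda^{-1}$. If $U$ were
disconnected, the least norm of an element outside its identity component
would tend to $0$ along the orbit of $S$. If $\ell$ were non-zero, its norm
would tend to infinity. Poincar\'e recurrence excludes both possibilities.
So $U$ is a subspace and $M$ is $U$-invariant.

Since $\Lambda$ has positive eigenvalues, each of its orbits in a
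Grassmannian converges. Recurrence gives $\Lambda U=U$, and by ergodicity
$U$ is not random.

\emph{Step 2: if $U\ne0$, then} (i) \emph{holds.} Let $V'$ be the preimage
of $U$ in $E^s$, and put $e_m=H([y_0]_m\mid\cA_0)$. Given $\cG_m$, the cells
$[N]_L$ and $[y_m]_{m+L}$ determine each other up to boundedly many
choices. Also $H([y_m]_m\mid\cG_m)=O(1)$. Hence
$$
H([N]_L\mid\cG_m)\le e_{m+L}-e_m+O(1).
$$
Averaging over $m$ gives $H([N]_L\mid\cG_\infty)\le L\delta_V+O(1)$.

Given $\cG_\infty$ and $N\bmod U$, the $U$-component of $N$ is a standard
Gaussian vector, because $M$ is $U$-invariant. Therefore
$$
H([N]_L\mid\cG_\infty)\ge H([N\bmod U]_L\mid\cG_0)+L\chi(U)-O(1).
$$
Given $\cG_0$, knowing $N$ is the same as knowing $y_0$. Moreover
$I(y_0;y_0+N\mid\cA_0)=O(1)$, since $y_0$ is bounded. So the first term on
the right is at least $L\delta_{V'}-o(L)$, by Lemma \ref{dim} for $V'$.
Letting $L\to\infty$ gives $\delta_V\ge\delta_{V'}+\chi(U)$.

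\emph{Step 3: forgetting the future digits.} Put $O_m=y_0+\Lambda^mN$. Let
$\bar Q_m(z)$ be the conditional law of $N$ given $\kappa_0$ and $O_m=z$.
Bayes' formula defines it for all $z$, and shows that
\begin{equation}\label{shift}
\bar Q_m(z+\Lambda^mu)/\gamma\ \propto\ \tau_u\bigl(\bar Q_m(z)/\gamma\bigr).
\end{equation}
Let $R_m$ be the normalization of $\gamma\cdot\tau_N\Lambda^{-m}_*M$. By
stationarity, $R_m$ has the same law as $Q_\infty$, and its distance from
the conditional law of $N$ given $(\cA_0,O_m)$ tends to $0$ in probability.
Here we use the bounded Lipschitz distance. We claim that the distance from
$R_m$ to $\bar Q_m(O_m)$ also tends to $0$ in probability, along a set $J$
of integers of density one.

Put $i_m=I(\cA_0;O_m\mid\kappa_0)$. By Lemma \ref{dim},
$$
i_m\le I(\cA_0;[y_0]_m\mid\kappa_0)+O(1)=o(m).
$$
Since $\|\Lambda\|<1$, we can write $N=\Lambda^LN_1+N_2$ with independent
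Gaussian vectors, $N_1$ being standard. Then $O_m$ is obtained from a copy
of $O_{m+L}$ by adding the independent noise $\Lambda^mN_2$. Hence
$$
I(\cA_0;N_2\mid O_m,\kappa_0)=i_{m+L}-i_m,
$$
which tends to $0$ in Ces\`aro mean. By Pinsker's inequality, so does the
expected distance between the conditional laws of $N_2$ given
$(\cA_0,O_m)$ and given $(\kappa_0,O_m)$. Since $\Ex|N-N_2|\to0$ as
$L\to\infty$, the claim follows.

\emph{Step 4: if $U=0$, then} (ii) \emph{holds.} Given $m$ and $n$, let $y'$
be a conditionally independent copy of $y_0$ given $(\omega_n,[y_0]_m)$,
with $N$ independent of everything. The vector $u=\Lambda^{-m}(y'-y_0)$ is
bounded. Fix $\epsilon>0$, and let $p_m$ be the supremum over $n$ of the
probability that $|u|\ge\epsilon$. We show that $p_m\to0$ along $J$.

Since $M$ and $\kappa_0$ are functions of $\omega_n$, Step 3 applies to
$y'$ as well as to $y_0$, uniformly in $n$. So both
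$Q=\bar Q_m(y_0+\Lambda^mN)$ and $Q'=\bar Q_m(y'+\Lambda^mN)$ are close to
$R_m$ in probability. By (\ref{shift}), $Q'/\gamma\propto\tau_u(Q/\gamma)$,
and this is a closed condition on $(Q,Q',u)$.

Suppose that $p_m\not\to0$ along $J$. Restrict the laws of $(Q,Q',R_m,u)$,
which are tight, to the event $|u|\ge\epsilon$, and pass to a non-zero weak
limit. Under this limit $Q=Q'=R$, and $R/\gamma$ is proportional to its
translate by a non-zero vector. But the marginal law of $R$ is dominated by
the law of $Q_\infty$. This contradicts $U=0$.

Now fix $L$, and take $\epsilon$ so small that $|u|<\epsilon$ implies
$|\Lambda^{-L}u|\le1$. Conditioning on $y'$ does not change the following
entropy, so
$$
H([y_0]_{m+L}\mid[y_0]_m,\omega_n)\le O(1)+p_mL\chi(E).
$$
Sum over $m<Cn$ in each residue class modulo $L$, and average over the
classes. This gives
$\limsup_n\frac1nH([y_0]_{Cn}\mid\omega_n)\le O(1)\,C/L$. Let
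$L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ent}]
We have seen that $0\le\delta_0\le\chi$. Let $Y$ be an invariant subtorus,
and let $V$ be its stable subspace. Then $\kappa_0$ and the last $n$ digits
of the process on $X/Y$ determine $[y_0]_n$ up to boundedly many choices.
So $\delta_V\le h(\nu_{X/Y})$, and (\ref{sub}) gives
$\delta(\nu)\le h(\nu_{X/Y})+\chi(Y)$.

For the reverse inequality let $A$ be neat. Choose $V$ of maximal dimension
with $\delta_0=\delta_V+\chi(V)$. Then alternative (ii) of Lemma
\ref{tangent} holds. Put
$$
s_n=\tilde x_n-A^n\tilde x_0\in\Z^d,\qquad
t_n=\kappa_n^{-1}\pi s_n\bmod V=y_n-\Lambda^ny_0 .
$$
The variable $t_n$ is a function of $(w_n,\kappa_0)$. By Lemmas \ref{dim}
and \ref{tangent}, for each $C\geq2$,
\begin{equation}\label{fine}
\begin{split}
H([t_n]_{Cn}\mid\kappa_0)&\le H([y_n]_n\mid\kappa_0)
+I(w_n;\omega_n\mid[y_n]_n,\kappa_0)+H([t_n]_{Cn}\mid\omega_n)\\
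&\le n\delta_V+o(n).
\end{split}
\end{equation}

The subspace $V_\infty=\bigcap_{\kappa\in K}\kappa V$ is $A$-invariant. It
is the kernel of the linear map sending $z\in E^s$ to the trigonometric
polynomial $\kappa\mapsto\kappa^{-1}z\bmod V$ on the torus $K$. By the Remez
inequality for trigonometric polynomials of bounded degree, there are
$C_1,\theta>0$ such that, for $z\notin V_\infty$,
\begin{equation}\label{remez}
\operatorname{Haar}\{\kappa:\dist(\kappa^{-1}z,V)\le\epsilon\dist(z,V_\infty)\}
\le C_1\epsilon^\theta .
\end{equation}

Let $\Delta_n$ be the set of differences of possible values of $s_n$. For
some $b$ it has at most $e^{bn}$ elements, all of norm at most $e^{bn}$. Fix
a large $b'$. Let $W_n$ be the smallest $A$-invariant subspace of $\R^d$
containing all $z\in\Delta_n$ with $\dist(\pi z,V_\infty)\le e^{-b'n}$. It is
rational, so it is the Lie algebra of an invariant subtorus $Y_n$.

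Apply (\ref{remez}) with $\epsilon=e^{-2bn/\theta}$ to each $\pi z$,
$z\in\Delta_n$. If $C$ is large, then outside a set of $\kappa_0$ of
probability $o(1)$, the cell $[t_n]_{Cn}$ determines $s_n\bmod W_n$. Thus
(\ref{fine}) gives
$$
H(s_n\bmod W_n\mid\kappa_0)\le n\delta_V+o(n).
$$
By hyperbolicity, the process $(s_n\circ S^{kn}\bmod W_n)_{k\in\Z}$
determines $x_0\bmod Y_n$. Its entropy rate is unchanged by conditioning on
$\kappa_0$. Hence $h(\nu_{X/Y_n})\le\delta_V+o(1)$.

It remains to show that $\chi(Y_n)\le\chi(V)$ for large $n$. Let $\lambda$
be a stable eigenvalue, let $\pi_\lambda$ be its spectral projection on
${\bf C}^d$, and let $m$ be its multiplicity on $V_\infty$. The space $W_n$
is spanned by the vectors $A^iz$, with $i<d$ and $z$ as in its definition.
These are integer vectors of norm $O(e^{bn})$, and their images under
$\pi_\lambda$ lie within $O(e^{-b'n})$ of an $m$-dimensional space. So every
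minor of order $m+1$ formed from these images is $O(e^{(mb-b')n})$.

A fixed integer multiple of such a minor is an algebraic integer in the
splitting field of $A$, and all its conjugates are $O(e^{dbn})$. If $b'$ and
$n$ are large, its norm is less than one in absolute value, so it vanishes.
Thus $\lambda$ has multiplicity at most $m$ on $W_n$, and
$\chi(Y_n)\le\chi(V_\infty)\le\chi(V)$. Altogether,
$$
h(\nu_{X/Y_n})+\chi(Y_n)\le\delta_V+\chi(V)+o(1)=\delta(\nu)+o(1).\qedhere
$$
\end{proof}

\begin{cor}\label{gm}
Let $\nu$ be ergodic.
\begin{itemize}
\item[(i)] If $T$ is expanding or totally irreducible, then
$F(\nu)=\max(h(\nu)-\chi,0)$.
\item[(ii)] If $\nu$ is a $g$-measure, then $\delta(\nu)=\chi$.
\end{itemize}
\end{cor}
\begin{proof}
Both hypotheses pass to powers and ergodic components, so we may assume
that $A$ is neat. Assertion (i) is then immediate.

For (ii) we show that $\delta(\nu_{X'})=\chi(X')$ for every quotient
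$X'=X/Y$ by an invariant subtorus, using induction on $\dim X'$. Let
$X'\ne0$. The kernel of $T$ maps onto the non-trivial kernel of the map
induced on $X'$. Since $g>0$,
$$
F(\nu_{X'})\ge H(x\bmod Y\mid Tx)>0 .
$$
Apply Theorem \ref{ent} on $X'$. By induction, each non-zero subtorus
contributes a term which is at least $\chi(X')$. So
$\delta(\nu_{X'})\ge\min(h(\nu_{X'}),\chi(X'))$. As
$\delta(\nu_{X'})<h(\nu_{X'})$, the assertion follows.
\end{proof}

\section{The transfer operator}

Proposition \ref{plus} and Theorem \ref{ent} determine $P^+$. We turn to
$P^-$, for which $V_n$ must be bounded from below at every point.

\begin{thm}\label{minus}
For every $\varphi\in C(X;\R)$,
$$
P^-(\varphi)=\sup\{F(\nu)+\nu(\varphi):\nu\text{ ergodic},\ \delta(\nu)=\chi\}.
$$
\end{thm}

Both sides are $1$-Lipschitz in $\varphi$, so we may assume that $\varphi$ is
Lipschitz. If $T^nt_0=t$, then translation by $t_0$ maps $T^{-n}x$ onto
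$T^{-n}(x+t)$. Hence
$$
|V_n(x+t)-V_n(x)|\le\operatorname{Lip}(\varphi)\sum_{j<n}\dist(T^jt_0,0).
$$
In particular, $V_n$ changes by $O(1)$ under translation by a bounded vector
of $E^u$, or by $A^nt$ with $t\in E^s$ bounded. For $w\in\Z^d$ and
$0\le j<n$ we may take $t_0=A^{j-n}(\pi w-w)$. Its orbit decays
exponentially on both sides of time $n-j$, so
\begin{equation}\label{lip}
|V_n(x+A^j\pi w)-V_n(x)|\le C\log(2+|w|).
\end{equation}

For $x\in X$ put $y(x)=\pi\tilde x$, where $\tilde x\in[0,1)^d$ lifts $x$. We
use the cells $[\,\cdot\,]_n$ of Section 3 with $V=0$. They are comparable to
images of the unit ball of $E^s$ under $A^n$. Call a sequence of probability
measures $\sigma_n$ on $X$ \emph{diffuse} if
$H_{\sigma_n}([y]_n)\ge n\chi-o(n)$. By Lemma \ref{dim}, the constant
sequence $\nu$ is diffuse when $\nu$ is ergodic and $\delta(\nu)=\chi$.

\begin{lem}\label{conc}
If $(\sigma_n)$ and $(\sigma_n')$ are diffuse, then
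$\sigma_n(V_n)-\sigma'_n(V_n)=o(n)$.
\end{lem}
\begin{proof}
Let $v(y)=V_n(y\bmod\Z^d)$ for $y\in E^s$. If $x$ has law $\sigma_n$ and
$y=y(x)$, then $V_n(x)=v(y)+O(1)$.

Fix $R\ge2$. Let $w=(w_0,\dots,w_{n-1})$ be uniformly distributed on
$(\{-R,\dots,R\}^d)^n$ and independent of $x$. Put
$Z(w)=\sum_jA^j\pi w_j$, and let $t$ be a corner of the cell $[y+Z(w)]_n$.
Since $y+Z(w)$ is bounded in terms of $R$,
$$
I(w;t)\le n\chi-H([y]_n)+O_R(1)=o(n).
$$
By (\ref{lip}), the function $f(w,t)=v(t-Z(w))$ changes by $O(\log R)$ when
one $w_j$ is changed. Let $w'$ be an independent copy of $w$. McDiarmid's
exponential moment bound \cite{mcd} and the entropy inequality, combined as
in \cite{xr}, give
$$
|\Ex f(w,t)-\Ex f(w',t)|\le O(\log R)\sqrt{nI(w;t)}=o(n).
$$
Thus $\Ex\,v(y)=\Ex\,v(y+Z(w)-Z(w'))+o(n)$.

Using any backward orbit of $x$, write $y=\sum_{j<n}A^j\pi b_j+A^ny''$, with
bounded $b_j\in\Z^d$ and bounded $y''\in E^s$. The laws of $w_j+b_j$ and
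$w_j$ can be coupled so that they disagree with probability $O(1/R)$.
Another application of (\ref{lip}) yields
$$
\sigma_n(V_n)=\Ex\,v(Z(w)-Z(w'))+O(nR^{-1}\log R)+o(n).
$$
The same formula holds for $\sigma_n'$. Subtract, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minus}]
The function $g_n=\exp(\varphi_n-V_n\circ T^n)$ is a $g$-function for $T^n$.
Let $\mathcal M$ be the corresponding Markov operator. Jensen's inequality
gives $V_{kn}\ge V_n+\mathcal MV_{(k-1)n}$, and therefore
$V_{kn}\ge\sum_{i<k}\mathcal M^iV_n$.

Evaluate this at a minimum point $z_k$ of $V_{kn}$. Take a limit point of
$\frac1k\sum_{i<k}\mathcal M^{*i}\delta_{z_k}$, and then a suitable ergodic
component. We obtain a $T^n$-ergodic $g_n$-measure $\mu_n$ with
\begin{equation}\label{mun}
\min V_n\le\mu_n(V_n)\le nP^-(\varphi).
\end{equation}
Let $h_n$ and $F_n$ be its entropy and folding entropy for $T^n$. Then
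$F_n+\mu_n(\varphi_n)=\mu_n(V_n)$, and $h_n-F_n=n\chi$ by Corollary
\ref{gm}(ii). So $\nu_n=\frac1n\sum_{j<n}T^j\mu_n$ is ergodic,
$\delta(\nu_n)=\chi$, and $F(\nu_n)+\nu_n(\varphi)\to P^-(\varphi)$. This
proves one inequality.

For the other, we show that $(\mu_n)$ is diffuse. Let $x_0$ have law $\mu_n$
and let $x_1=T^nx_0$. Put $s=\tilde x_1-A^n\tilde x_0$, and let $\cA$ be
generated by the later digits for $T^n$. Then
$$
h_n=H(s\mid\cA)\le H([y(x_1)]_n)+H(s\mid[y(x_1)]_n,\cA).
$$
The last two data determine a point $z=\tilde x_1+A^nt\in\R^d$, where
$t\in E^s$ is bounded. Note that $A^{-n}(z-s)=\tilde x_0+t$ lies in a fixed
bounded set $\Omega$.

Give each $s'\in\Z^d$ with $A^{-n}(z-s')\in\Omega$ the weight
$g_n(A^{-n}(z-s'))$. Each $T^n$-preimage of $z\bmod\Z^d$ occurs boundedly
often, so the total weight is $O(1)$. The weight of $s$ is $g_n(x_0+t)$, and
$\log g_n(x_0+t)=\log g_n(x_0)+O(1)$. Bounding entropy by cross-entropy, we
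get
$$
H(s\mid[y(x_1)]_n,\cA)\le F_n+O(1).
$$
Hence $H_{\mu_n}([y]_n)\ge n\chi-O(1)$, as required.

Finally, let $\nu$ be ergodic with $\delta(\nu)=\chi$. By (\ref{gibbs}),
Lemma \ref{conc} and (\ref{mun}),
$$
n\bigl(F(\nu)+\nu(\varphi)\bigr)\le\nu(V_n)=\mu_n(V_n)+o(n)
\le nP^-(\varphi)+o(n).\qedhere
$$
\end{proof}

The second formula below has the same form as the free energy of a directed
polymer on a tree \cite{ds}. Here it holds at the worst point of $X$.

\begin{cor}\label{formula}
One always has $P^-(\varphi)\le P(T,\varphi)-\chi\le P^+(\varphi)$. If $T$ is
expanding or totally irreducible, then
$$
P^+(\varphi)=\max\bigl(P(T,\varphi)-\chi,\ \max_\nu\nu(\varphi)\bigr),\qquad
P^-(\varphi)=\min_{0<t\le1}\frac{P(T,t\varphi)-\chi}{t},
$$
where $\nu$ runs over the invariant probability measures.
\end{cor}
\begin{proof}
The inequalities follow from Theorem \ref{minus}, Proposition \ref{plus} and
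$\delta\le\chi$. The formula for $P^+$ follows from Corollary \ref{gm}(i).
That corollary also shows that $P^-(\varphi)$ is the supremum of
$h(\nu)-\chi+\nu(\varphi)$ over ergodic $\nu$ with $h(\nu)\ge\chi$.

For such $\nu$ and $0<t\le1$,
$$
h(\nu)-\chi+\nu(\varphi)\le\frac{h(\nu)-\chi}t+\nu(\varphi)
\le\frac{P(T,t\varphi)-\chi}t .
$$
The right side tends to infinity as $t\to0$, so its minimum is attained. To
prove equality we may assume, by continuity, that $\varphi$ is H\"older.

The equilibrium state $\nu_t$ of $t\varphi$ is unique and ergodic. Hence
$P(T,t\varphi)$ is a $C^1$ function of $t$ with derivative $\nu_t(\varphi)$,
and $h(\nu_t)$ is continuous in $t$. Also $h(\nu_0)>\chi$. If
$h(\nu_1)\ge\chi$, take $t=1$; otherwise take $t$ with $h(\nu_t)=\chi$. In
either case both inequalities above are equalities for $\nu=\nu_t$.
\end{proof}

We shall also need a Perron--Frobenius eigenfunction for small potentials.

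\begin{prop}\label{small}
For $0<\sigma\le1$ there is $\epsilon>0$ with the following property. If
$\sum_k|\hat\psi(k)|(1+|k|)^\sigma\le\epsilon$, then $\LL_\psi$ has a
strictly positive continuous eigenfunction.
\end{prop}
\begin{proof}
The operator $\mathcal E=D^{-1}\LL_0$ sends the character $e_k$ to
$e_{B^{-1}k}$ if $k\in B\Z^d$, and to $0$ otherwise. Put
$b=2\max(1,\|B^{-1}\|)$ and
$$
\|f\|_j=\sum_k|\hat f(k)|\,(1+b^{-j}|k|)^\sigma .
$$
These Banach algebra norms decrease with $j$, and they satisfy
$\|\mathcal Ef\|_{j+1}\le\|f\|_j$ and $\|f\circ T\|_j\le C\|f\|_{j+1}$. Write
$|f|_j=\|f-\hat f(0)\|_j$.

Put $\xi_j=\LL_\psi^j1$, $\rho_j=\xi_{j+1}/\xi_j$ and
$1+u_j=De^\psi\xi_j/\xi_{j+1}\circ T$. Then $\mathcal Eu_j=0$. The Markov
operators $\mathcal M_jf=\mathcal E((1+u_j)f)$ satisfy
\begin{equation}\label{rec}
\rho_{j+1}=\mathcal M_j\rho_j,\qquad
1+u_{j+1}=(1+u_j)\,\rho_j/\rho_{j+1}\circ T .
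\end{equation}

Suppose that $\|u_j\|_j\le\theta\le1$ for all $j<n$. If $k\in B\Z^d$, then
$\mathcal M_je_k=e_{B^{-1}k}$. Otherwise
$\mathcal M_je_k=\mathcal E(u_je_k)$, and
$\|\mathcal M_je_k\|_{j+1}\le\theta\|e_k\|_j$. In particular
$|\mathcal M_jf|_{j+1}\le|f|_j$.

Follow a character $e_k$, $k\ne0$, for $r$ steps from time $j$. Either it
acquires a factor $\theta$, or $k\in B^r\Z^d$. In the second case Lemma
\ref{exact} gives
$$
\frac{\|e_{B^{-r}k}\|_{j+r}}{\|e_k\|_j}
\le\bigl(2^{-r}+c^{-1}b^j2^{-r/d}\bigr)^\sigma .
$$
There is an integer $q\ge2$, depending only on $A$, such that this bound
tends to $0$ as $j\to\infty$ with $r=(q-1)j$. Fix $\theta=q^{-2}$. Then
$|\rho_{qj}|_{qj}\le q^{-2}|\rho_j|_j$ whenever $j_0\le j\le n/q$, where
$j_0$ depends only on $A$ and $\sigma$. Since $|\rho_0|_0=O(\epsilon)$, we
obtain
$$
|\rho_j|_j=O\bigl(\epsilon(j+1)^{-2}\bigr)\qquad(j\le n),
$$
with a constant independent of $n$.

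The ranges of the functions $\rho_j$ are nested intervals, contained in
$[De^{-\epsilon},De^\epsilon]$. So $\rho_j=c_j(1+r_j)$, where
$c_j=\hat\rho_j(0)=D+O(\epsilon)$ and $\|r_j\|_j=O(\epsilon(j+1)^{-2})$. By
(\ref{rec}),
$$
1+u_n=(1+u_0)\,\frac{c_0}{c_n}\prod_{j<n}\frac{1+r_j}{1+r_{j+1}\circ T}.
$$
As $\|u_0\|_0=O(\epsilon)$, this gives $\|u_n\|_n=O(\epsilon)$, again
uniformly in $n$. For small $\epsilon$ the hypothesis $\|u_n\|_n\le\theta$
therefore holds for all $n$ by induction.

It follows that $\xi_n/(c_0\cdots c_{n-1})=\prod_{j<n}(1+r_j)$ converges
uniformly to a strictly positive function $\xi$. The numbers $c_n$ converge
as well, and $\LL_\psi\xi=(\lim c_n)\xi$.
\end{proof}

\section{KMS states}

We can now prove the main result. In part (ii) the sign condition on
$\int\varphi$ costs no generality, since one can replace $(\varphi,\beta)$ by
$(-\varphi,-\beta)$.

\begin{thm}\label{main}
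Let $T$ be an exact endomorphism of $X=\T^d$, let $\varphi\in C(X;\R)$, and
let $\alpha$ be the automorphism group associated to $c_\varphi$.
\begin{itemize}
\item[(i)] There is a KMS state for $\alpha$ at inverse temperature $\beta$
if and only if
$$
\sup_{\delta(\nu)=\chi}\bigl(F(\nu)-\beta\nu(\varphi)\bigr)\ \le\ 0\ \le\
\max_\nu\bigl(F(\nu)-\beta\nu(\varphi)\bigr).
$$
Here $\nu$ runs over the ergodic measures, $F=h-\delta$, and $\delta$ is
given by Theorem \ref{ent}.
\item[(ii)] Let $T$ be expanding or totally irreducible, and assume
$\int\varphi\,dx\ge0$. If the equation $P(T,-\beta\varphi)=\chi$ has no
positive solution, $\alpha$ has no KMS state. Otherwise let $\beta_0$ be its
least positive solution. The set of inverse temperatures is $\{\beta_0\}$ if
$\min_\nu\nu(\varphi)>0$, and it is $[\beta_0,\infty)$ if
$\min_\nu\nu(\varphi)\le0$.
\item[(iii)] If $\varphi$ is strictly positive, its inverse temperatures form
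a non-empty compact interval, and they satisfy
$$
\frac{\log D}{\sup\varphi}\le\beta\le\frac{\log D}{\inf\varphi}.
$$
This interval is a point for every strictly positive $\varphi$ if and only if
$T$ is expanding or totally irreducible. For any other $T$ it is
non-degenerate for some strictly positive trigonometric polynomial.
\item[(iv)] Let $\varphi$ be strictly positive. Then $\alpha$ has exactly one
KMS state in each of the following cases:
\begin{itemize}
\item[(a)] $\varphi$ is H\"older continuous, and
$\LL_{-\beta\varphi}\xi=\xi$ for some $\beta$ and some continuous $\xi>0$;
\item[(b)] $\sum_{k\ne0}|\hat\varphi(k)|\,|k|^\sigma\le\epsilon_0\hat\varphi(0)$,
where $0<\sigma\le1$ and $\epsilon_0>0$ depends only on $A$ and $\sigma$.
\end{itemize}
\item[(v)] Let $T$ be expanding or totally irreducible. The strictly positive
$\varphi$ for which $\alpha$ has exactly one KMS state form a dense $G_\delta$
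in the set of strictly positive continuous functions.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition \ref{eig}, $\beta$ is an inverse temperature if and only if
$$
P^-(-\beta\varphi)\le0\le P^+(-\beta\varphi).
$$
So (i) follows from Proposition \ref{plus} and Theorem \ref{minus}.

For (ii), put $p(\beta)=P(T,-\beta\varphi)$ and $m=\min_\nu\nu(\varphi)$. By
Corollary \ref{formula}, $P^-(-\beta\varphi)\le0$ if and only if
$p(t\beta)\le\chi$ for some $t\in(0,1]$. Testing the pressure on Lebesgue
measure shows that $p>\chi$ on $(-\infty,0]$. So this condition means that
$\beta_0$ exists and $\beta\ge\beta_0$. For $\beta>0$ we have
$$
P^+(-\beta\varphi)=\max(p(\beta)-\chi,-\beta m).
$$
If $m\le0$, this is non-negative. If $m>0$, then $p$ is strictly decreasing,
and it is non-negative exactly when $\beta\le\beta_0$.

For (iii), note that both functions $\beta\mapsto P^\pm(-\beta\varphi)$ are
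continuous and strictly decreasing, and that both equal $\log D$ at
$\beta=0$. For $\beta>0$ they lie between $\log D-\beta\sup\varphi$ and
$\log D-\beta\inf\varphi$. This gives the first assertion. When $T$ is
expanding or totally irreducible, the interval is a point by (ii).

Suppose that $T$ is neither. The characteristic polynomial of some $A^k$ is
reducible, and one of its irreducible factors has a stable root. That factor
is the characteristic polynomial of $T^k$ on a quotient $X/Y$, where $Y\ne0$
is a $T^k$-invariant subtorus. Let $e^{kb}$ be the degree of $T^k$ on $Y$, and
let $kc$ be the value of $\chi$ for $T^k$ on $X/Y$. Then $b>0$ and $c>0$. The
closed invariant set $Z=\bigcup_{j<k}T^jY$ has topological entropy
$b+\chi-c$.

Choose a trigonometric polynomial $u\ge0$ which vanishes exactly on $Z$, and
put $\varphi=1+tu$. Counting the preimages of $0$ in $Y$ gives
$P^+(-\beta\varphi)\ge b-\beta$. Fix $\beta_1$ with $\max(0,b-c)<\beta_1<b$.
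By Corollary \ref{formula} and upper semicontinuity of entropy,
$$
P^-(-\beta_1\varphi)\le P(T,-\beta_1tu)-\beta_1-\chi
\ \longrightarrow\ b-c-\beta_1<0\qquad(t\to\infty).
$$
For large $t$, every $\beta\in[\beta_1,b]$ is therefore an inverse
temperature.

In case (a) of (iv), put $\psi=-\beta\varphi$. Then $P^\pm(\psi)=0$, so
$\beta$ is the only inverse temperature. The function
$g=e^\psi\xi/\xi\circ T$ is a $g$-function. The map
$\mu\mapsto\xi\mu/\mu(\xi)$ is a bijection from the probability measures
fixed by $\LL_\psi^*$ onto the $g$-measures.

An ergodic $g$-measure $\nu$ has $F(\nu)=-\nu(\psi)$, so
$h(\nu)+\nu(\psi)=\chi$ by Corollary \ref{gm}(ii). On the other hand
$P(T,\psi)\le\chi$ by Corollary \ref{formula}. Thus $\nu$ is the unique
equilibrium state of $\psi$. So there is only one $g$-measure, and hence only
one KMS state.

In case (b), $\varphi$ is H\"older continuous. Let $\beta$ be an inverse
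temperature. The bound in (iii) shows that, for small $\epsilon_0$,
Proposition \ref{small} applies to $-\beta(\varphi-\hat\varphi(0))$. So
$\LL_{-\beta\varphi}$ has a strictly positive continuous eigenfunction.
Integrating against a fixed measure shows that the eigenvalue is $1$. We are
now in case (a).

It remains to prove (v). The pairs $(\beta,\mu)$ with
$\LL_{-\beta\varphi}^*\mu=\mu$ depend upper semicontinuously on the strictly
positive function $\varphi$. Hence the set in question is a $G_\delta$.

To see that it is dense, let $\beta$ be the inverse temperature of $\varphi$,
and put $\psi=-\beta\varphi$. Corollary \ref{formula} gives $P^\pm(\psi)=0$.
For $\epsilon>0$ the series
$$
\xi=\sum_{j\ge0}e^{-\epsilon|j-J|}\LL_\psi^j1
$$
therefore converges uniformly, and $\xi\ge e^{-\epsilon J/2}$ for large $J$.
The function $\LL_\psi\xi$ lies between $e^{-\epsilon}(\xi-e^{-\epsilon J})$
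and $e^{\epsilon}(\xi-e^{-\epsilon J})$. So
$|\log(\LL_\psi\xi/\xi)|\le2\epsilon$ for large $J$.

Approximate $\psi$ and $\xi$ closely by smooth functions $\psi_1$ and
$\xi_1>0$, and put
$$
\psi_2=\psi_1-\log(\LL_{\psi_1}\xi_1/\xi_1)\circ T .
$$
Then $\psi_2$ is smooth, $\|\psi_2-\psi\|\le3\epsilon$, and
$\LL_{\psi_2}\xi_1=\xi_1$. For small $\epsilon$ the potential $-\psi_2/\beta$
is strictly positive and close to $\varphi$, and (iv)(a) applies to it.
\end{proof}

\begin{ex}
Let $A=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, as in
Example \ref{two}. For $\varphi=1$, the equation in (ii) reads
$\log(2+\sqrt2)-\beta=-\log(2-\sqrt2)$. Its root is $\log2$, in agreement
with \cite{lrr}. The equation $P(T,-\beta\varphi)=0$ would instead give the
topological entropy. By (iv)(b), the KMS state is unique for every potential
which is close enough to $1$ in the $C^2$ norm.
\end{ex}

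\begin{ex}
For the same matrix let $u(x)=\sin^2\pi x_1+\sin^2\pi x_2$. Since $u$ vanishes
only at the fixed point $0$, we have $P(T,-\beta u)\to0<\chi$ as
$\beta\to\infty$. By (ii), the inverse temperatures of $u$ fill a half-line.
Yet $u$ is real analytic and $c_u^{-1}(0)$ is not principal. For a positively
expansive map these two properties exclude KMS states
\cite[Theorem 3.5(iii)]{kr}.

There is also a half-line for $u-c$ when $c>0$ is small, and for all
continuous potentials near $u-c$. These potentials have averages of both
signs on periodic orbits.
\end{ex}

\begin{ex}
On $\T^3$, let $T$ be the product of the doubling map and the endomorphism
above. It is exact, but neither expanding nor totally irreducible. The proof
of (iii) shows that, for large $t$, the strictly positive potential
$1+t\,u(x_2,x_3)$ has a non-degenerate interval of inverse temperatures.
\end{ex}

\begin{rem}\label{open}
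One question is left open. Let $T$ be totally irreducible and not expanding,
and let $\varphi$ be strictly positive and H\"older continuous. The inverse
temperature is unique by Theorem \ref{main}(ii), but we have proved
uniqueness of the state only in the cases covered by (iv) and (v). By
(iv)(a), a positive continuous eigenfunction would suffice in general. Its
existence is analogous to the continuity of the density of an overlapping
self-similar measure with algebraic parameters. For recent progress on
problems of that kind, see \cite{jx}.
\end{rem}

\begin{thebibliography}{LRR}
\bibitem[AHR]{ahr} Z. Afsar, A. an Huef and I. Raeburn, \emph{KMS states on
C*-algebras associated to local homeomorphisms}, Internat. J. Math. 25
(2014); arXiv:1402.5712.
\bibitem[AT]{at} K. K. S. Andersen and K. Thomsen, \emph{The C*-algebra of an
affine map on the 3-torus}, Doc. Math. 17 (2012).
\bibitem[DS]{ds} B. Derrida and H. Spohn, \emph{Polymers on disordered trees,
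spin glasses, and traveling waves}, J. Statist. Phys. 51 (1988).
\bibitem[EL]{el} M. Einsiedler and E. Lindenstrauss, \emph{Diagonal actions on
locally homogeneous spaces}, Clay Math. Proc. 10, Amer. Math. Soc., 2010.
\bibitem[Ho]{ho} M. Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. 180 (2014).
\bibitem[JX]{jx} K. Jiang and L. Xi, \emph{Slices of Cantor dusts and
projections in algebraic directions}, arXiv:2612.30267.
\bibitem[JR]{jr} T. Jordan and A. Rapaport, \emph{Dimension of ergodic
measures projected onto self-similar sets with overlaps}, Proc. London Math.
Soc. 122 (2021); arXiv:1908.00271.
\bibitem[Kr]{kz} K. Krzy\.zewski, \emph{On exact toral endomorphisms},
Monatsh. Math. 116 (1993).
\bibitem[KR]{kr} A. Kumjian and J. Renault, \emph{KMS states on C*-algebras
associated to expansive maps}, Proc. Amer. Math. Soc. 134 (2006);
arXiv:math/0305044.
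\bibitem[LRR]{lrr} M. Laca, I. Raeburn and J. Ramagge, \emph{Phase transition
on Exel crossed products associated to dilation matrices}, J. Funct. Anal.
261 (2011); arXiv:1101.4713.
\bibitem[LS]{ls} Yu. D. Latushkin and A. M. Stepin, \emph{Weighted translation
operators and linear extensions of dynamical systems}, Russian Math. Surveys
46 (1991).
\bibitem[Li]{liu} P.-D. Liu, \emph{Ruelle inequality relating entropy, folding
entropy and negative Lyapunov exponents}, Comm. Math. Phys. 240 (2003).
\bibitem[Mc]{mcd} C. McDiarmid, \emph{On the method of bounded differences},
Surveys in Combinatorics, Cambridge Univ. Press, 1989.
\bibitem[Ne]{n} S. Neshveyev, \emph{KMS states on the C*-algebras of
non-principal groupoids}, J. Operator Theory 70 (2013).
\bibitem[Ra]{ra} A. Rapaport, \emph{Proof of the exact overlaps conjecture for
systems with algebraic contractions}, Ann. Sci. \'Ec. Norm. Sup\'er. 55
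(2022).
\bibitem[Ru1]{ru} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley,
1978.
\bibitem[Ru2]{ru2} D. Ruelle, \emph{Positivity of entropy production in
nonequilibrium statistical mechanics}, J. Statist. Phys. 85 (1996).
\bibitem[Sh]{sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture,
self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math.
189 (2019).
\bibitem[Shu]{shu} L. Shu, \emph{The metric entropy of endomorphisms}, Comm.
Math. Phys. 291 (2009).
\bibitem[Th1]{th1} K. Thomsen, \emph{On the C*-algebra of a locally injective
surjection and its KMS states}, Comm. Math. Phys. 302 (2011);
arXiv:0912.4130.
\bibitem[Th2]{th2} K. Thomsen, \emph{Phase transition in $O_2$}, Comm. Math.
Phys. 349 (2017); arXiv:1510.07513.
\bibitem[XR]{xr} A. Xu and M. Raginsky, \emph{Information-theoretic analysis
of generalization capability of learning algorithms}, Adv. Neural Inf.
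Process. Syst. 30 (2017).
\end{thebibliography}
\end{document}
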